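\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,latexsym}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\AGL}{\textup{AGL}}
\newcommand{\Aut}{\textup{Aut}}
\newcommand{\cs}{\textup{c}_{\bf S}}
\newcommand{\co}{\textup{c}^{\,o}_{\bf S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}}
\newcommand{\GL}{\textup{GL}}
\newcommand{\SL}{\textup{SL}}
\newcommand{\Symp}{\textup{Sp}}
\newcommand{\Wr}{\,\textup{wr}\,}
\newcommand{\subheading}[1]{\vskip1.5mm\noindent{\sc #1}}

\begin{document}

\title[Solvable groups of minimal composition length]
{Solvable groups of minimal composition length:
the growth rate, and solvable lengths 9, 10 and 11}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $\cs(d)$ for the least number of composition factors of a finite
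solvable group whose solvable (or derived) length is $d$. We show that
$\frac16\cdot9^{d/5}<\cs(d)<\frac12\cdot9^{d/5}$ for all $d\ge8$, and
we obtain the last three entries of the table
\vskip3mm
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c||c|c|c|}
\hline
$d$&0&1&2&3&4&5&6&7&8&9&10&11\\ \hline
$\cs(d)$&0&1&2&4&5&7&8&13&15&23&24&48\\ \hline
\end{tabular}\;.
\end{center}
\end{abstract}

\maketitle
\centerline{2020 Mathematics subject classification: 20D10, 20F14, 20F16}

\section{Introduction}

\noindent
All groups whose length we measure are finite and solvable. We write
$c(G)$ for the composition length of $G$, and $d(G)$ for its solvable
length. Let $\cs(d)$ be the least value of $c(G)$ subject to $d(G)=d$,
and let $\co(d)$ be the least value when $|G|$ is also required to be
odd. The function $\cs$ is strictly increasing.

Glasby \cite{G05} found $\cs(d)$ for $d\le8$, and we use these values
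throughout. He considered it very likely that the group
$\GL_2(3)\ltimes3^{2+1}\ltimes2^{6+1}\ltimes3^{8+1}$ of
\cite{G89,GH92}, which has $d=10$ and $c=24$, is also extremal. (Its
minimality, and that of its quotient of solvable length~9, is stated in
\cite[\S3]{G07}. However, the reference given there is \cite{G05},
which treats only $d\le8$.) We prove that $\cs(9)=23$ and $\cs(10)=24$
in Theorem~\ref{nine}, and that $\cs(11)=48$ in Theorem~\ref{eleven}.

For large $d$ the base of the exponential growth of $\cs(d)$ has been
undetermined. The best bounds known to us are due to Glasby
\cite{G89,G07}, namely
\[
d(G)<(5\log_92+1)\log_2c(G)+3\qquad\text{and}\qquad\cs(d)<9^{(d+1)/5}.
\]
They place the base between $1.30$ and $9^{1/5}=1.55\ldots$. We show in
Theorem~\ref{growth} that the second number is correct, and determine
$\cs(d)$ to within a factor of~3. In particular, every nontrivial
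solvable group satisfies
\[
d(G)<5\log_9c(G)+4.08,
\]
and the coefficient 5 cannot be lowered. This may be substituted for the
bound of \cite{G89} in applications. For instance, it replaces the
exponent 8 by $5.16$, up to a constant factor, in the diameter bound
\cite[Theorem~1.2]{EMST}. For groups of odd order it was known that
$7^{(d-2)/5}<\co(d)<2^d$, see \cite{G07}. Theorem~\ref{odd} gives
$\co(d)\ge\frac3{16}\cdot2^d$.

As in \cite{G89,G05,G07}, we study the Fitting subgroup $P=F(G)$, and
apply Newman's results on linear groups \cite{N72} to $G/P$. Those
papers estimate the lengths of $P$ and of $G/P$ separately. We prove
that they interact: if $d(G)-d(G/P)=k\ge2$, then $c(P)$ exceeds
$2^{k-2}$ times the least degree of an irreducible group of solvable
length $d(G/P)$. The proof is a weighted form of the classical argument
of Kaloujnine and P.~Hall for groups that stabilize a normal series. It
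has a parallel in Newman's theorem that dropping complete reducibility
does not change the leading term $5\log_9n$ in the bound for linear
groups of degree $n$.

\section{The case of arbitrary $d$}

\noindent
A chief factor $V$ of $G$ is an irreducible module of dimension $c(V)$
over a prime field, and $F(G)$ centralizes it. We write
$G^V=G/C_G(V)$. The first lemma collects known results: see
\cite[Theorem~C]{N72} and \cite[Lemma~3]{G05} for (a),
\cite[Theorem~4b]{P90} for (b), and \cite[Corollary~1]{N72} for (c).

\begin{lemma}\label{known}
Let $X$ be a completely reducible solvable linear group of degree~$n$.
\begin{itemize}
\item[(a)] We have $d(X)\le5\log_9(n/8)+8$. For $n=1,\dots,8$, the value
of $d(X)$ is at most $1,4,5,5,5,6,6,8$ respectively.
\item[(b)] If $|X|$ is odd, then $d(X)\le2\log_7(n/5)+3$.
\item[(c)] If $H\ne1$ is solvable and $T$ is a transitive solvable
permutation group, then $d(H\Wr T)=d(H)+d(T)$.
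\end{itemize}
\end{lemma}

\noindent{\bf Notation.}
Set $\lambda=9^{1/5}$. Call a sequence $\mu(1),\mu(2),\dots$ of positive
real numbers \emph{admissible} for $G$ if $\mu(1)\le1$,
$\mu(i+1)\le2\mu(i)+1$ for all $i$, and $c(V)\ge\mu(i)$ whenever $V$ is
a chief factor not centralized by $G^{(i-1)}$. By Lemma~\ref{known}, the
sequences
\begin{align}
\mu(i)&=8\lambda^{i-8},\label{mu1}\\
(\mu(1),\mu(2),\dots)&=(1,2,2,2,3,6,8,8,8,\dots)\label{mu2}
\end{align}
are admissible for every solvable group, while
$\mu(i)=3\cdot2^{i-2}-1$ is admissible for groups of odd order.

Fix a chief series $G=G_0>G_1>\cdots>G_\ell=1$. If $N\ne1$ is normal in
$G$, let $j=j(N)$ be least such that $N\not\le G_j$, and define
\[
V(N)=G_{j-1}/G_j,\qquad x(N)=c(G/G_{j-1})+\tfrac12c(V(N)).
\]
We call $x(N)$ the \emph{depth} of $N$, and put $x(1)=\infty$. Smaller
normal subgroups have at least as great a depth. If $j(L)>j(N)$, then
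\begin{equation}\label{gap}
x(L)-x(N)\ge\tfrac12\bigl(c(V(L))+c(V(N))\bigr),
\end{equation}
with equality only when $j(L)=j(N)+1$. We also use the inclusion
$[N,A']\le[N,A,A]$ for normal subgroups $N$ and $A$, which comes from
the three subgroups lemma.

\begin{lemma}\label{depth}
Let $\mu$ be admissible for $G$, let $i\ge1$, and let $N\ne1$ be a
normal subgroup such that $G^{(i)}$ centralizes $V(N)$. Then
\[
x([N,G^{(i)}])\ge x(N)+\tfrac12(\mu(i)+1).
\]
If equality holds, $i\ge2$ and $\mu(i)<2\mu(i-1)+1$, then
$j([N,G^{(i)}])=j(N)+1$.
\end{lemma}

\begin{proof}
Put $L=[N,G^{(i)}]$. We may assume that $L\ne1$, and then $j(L)>j(N)$.
For $i=1$ the result follows from \eqref{gap}. Let $i\ge2$, argue by
induction, and put $A=G^{(i-1)}$, so that $L\le[N,A,A]\le[N,A]$.

If $A$ does not centralize $V(N)$, then $c(V(N))\ge\mu(i)$, and both
assertions follow from \eqref{gap}. So let $A$ centralize $V(N)$. Then
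$j([N,A])>j(N)$. If $A$ does not centralize $V([N,A])$, then this factor
has dimension at least $\mu(i)$. Both assertions now follow from
$x(L)\ge x([N,A])$ and \eqref{gap} applied to $[N,A]$ and $N$. In the
remaining case the inductive hypothesis applies to both $N$ and $[N,A]$,
and
\[
x(L)\ge x([N,A,A])\ge x(N)+\mu(i-1)+1\ge x(N)+\tfrac12(\mu(i)+1).
\]
The last inequality is strict when $\mu(i)<2\mu(i-1)+1$.
\end{proof}

\begin{proposition}\label{fitting}
Let $G$ be solvable and not nilpotent, and let $\mu$ be admissible
for~$G$. Put $P=F(G)$, $e=d(G/P)$ and $k=d(G)-e$. Then $k\ge1$, and $G$
has a chief factor $V=P/P_1$ with $d(G^V)=e$. Its dimension $r$
satisfies $c(P)\ge r\ge\mu(e)$. If $k\ge2$, then
\[
c(P)\ge r+1+(2^{k-2}-1)(\mu(e)+1)\ge2^{k-2}(\mu(e)+1).
\]
\end{proposition}

\begin{proof}
The normal subgroup $G^{(e-1)}$ does not lie in $P$, so it is nonabelian
and $k\ge1$. By Gasch\"utz's theorem \cite[III \S4]{H67}, $P/\Phi(G)$ is
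a direct product of minimal normal subgroups of $G/\Phi(G)$, and its
centralizer in $G$ is $P$. One of the direct factors is not centralized
by $G^{(e-1)}$, and this provides $V$.

Let $k\ge2$. Choose a chief series through $P$ and $P_1$, and write
$y(L)=x(L)-c(G/P)$. The subgroup $N=G^{(e)}$ lies in $P$, so it
centralizes every chief factor. By Lemma~\ref{depth}, commutation with
$N$ increases the depth of any nontrivial normal subgroup $L$ by at
least $\frac12(\mu(e)+1)$. Since $[L,N^{(t+1)}]\le[L,N^{(t)},N^{(t)}]$,
induction shows that commutation with $N^{(t)}$ increases it by at least
$2^{t-1}(\mu(e)+1)$. As $N'\le P_1$, we have
\[
y(N')\ge r+\tfrac12,\qquad
y(N^{(t+1)})\ge y(N^{(t)})+2^{t-1}(\mu(e)+1)\quad(1\le t\le k-2).
\]
Finally $N^{(k-1)}\ne1$, so $c(P)\ge y(N^{(k-1)})+\frac12$. Adding these
inequalities gives the result.
\end{proof}

A nilpotent group of solvable length $d\ge1$ has class, and hence
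composition length, at least $2^{d-1}$, see \cite[III.2.12]{H67}.

\begin{theorem}\label{growth}
We have $\cs(d)>\frac16\cdot9^{d/5}$ for $d\ge1$, and
$\cs(d)<\frac12\cdot9^{d/5}$ for $d\ge8$. Moreover, there are constants
$\kappa_0,\dots,\kappa_4$ between $\frac16$ and $\frac12$ such that
$\cs(d)/9^{d/5}\to\kappa_j$ as $d\to\infty$ with $d\equiv j\pmod5$.
\end{theorem}

\begin{proof}
Put $\theta=8\lambda^{-8}/(\lambda^2-1)=0.168\ldots>\frac16$. We show by
induction on $d=d(G)\ge1$ that $c(G)\ge\theta\lambda^d$. This is clear
when $G$ is nilpotent. Otherwise apply Proposition~\ref{fitting} with
the sequence \eqref{mu1}, for which
$\mu(e)=\theta(\lambda^2-1)\lambda^e$. Set $w_1=1$, and $w_k=2^{k-2}$
for $k\ge2$. Then
\[
c(G)=c(G/P)+c(P)\ge\theta\lambda^e\bigl(1+w_k(\lambda^2-1)\bigr).
\]
It suffices to know that $w_k(\lambda^2-1)\ge\lambda^k-1$. This is clear
for $k=1,2$. It follows for larger $k$ because $\lambda^2(2-\lambda)>1$,
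whence $\lambda^{k+1}-1\le2(\lambda^k-1)$ for $k\ge2$.

The affine group $\AGL_2(3)\le S_9$ has $d=5$ and $c=7$. By
Lemma~\ref{known}(c), $\cs(d+5)\le9\cs(d)+7$ for $d\ge1$. (This wreath
product is also used in \cite{G05,G07}.) Hence the numbers
$a_d=(\cs(d)+\frac78)/\lambda^d$ satisfy $\theta<a_{d+5}\le a_d$, and
the five limits exist. The value of $\cs(8)$, and the groups of
Proposition~\ref{examples} below, give $\cs(d)\le15,23,24,48,74$ for
$d=8,\dots,12$. The corresponding values of $\lambda^d$ exceed
$33,52,80,125,195$. Thus $a_d<\frac12$ for these five values of $d$, and
so for all $d\ge8$.
\end{proof}

\begin{theorem}\label{odd}
For $d\ge1$ we have $\frac3{16}\cdot2^d\le\co(d)<2^d$.
\end{theorem}

\begin{proof}
The upper bound comes from Hall's $p$-groups \cite[III.17.7]{H67}. For
the lower bound we may assume that $G$ is not nilpotent, and use
Proposition~\ref{fitting} with $\mu(e)+1=3\cdot2^{e-2}$. If $k\ge2$,
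then $c(P)\ge3\cdot2^{d-4}$. If $k=1$, then
$c(G)\ge r+1\ge3\cdot2^{d-3}$.
\end{proof}

\section{Linear groups of small degree}

\noindent
The exact values require lower bounds for the composition length of
certain linear groups. We use the reduction to primitive groups employed
in \cite{D68,N72}.

Let $X\le\GL_r(p)$ be solvable and irreducible. Over $\Fbar_p$ the
natural module is a sum of Galois conjugate faithful irreducible
modules, of some degree $n$ dividing $r$. Such a module is induced from
a primitive one. Hence $n=ab$ and $X\le J\Wr T$, where
$J\le\GL_a(\Fbar_p)$ is a finite primitive solvable group, and $X$ maps
onto the transitive group $T\le S_b$. We call $(a,b)$ a \emph{type} of
$X$. Note that $d(X)\le d(J)+d(T)$.

The structure of $J$ goes back to Suprunenko, see
\cite[Corollary~1.10]{MW93}. Put $F=F(J)$, and let $Z$ be the group of
scalars in $J$. Then $F'\le Z=Z(F)$, and $p$ does not divide $|F|$. The
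irreducible constituents of $F$ have a common degree $f$ dividing $a$,
and $|F:Z|=f^2$. The group $J/F$ acts faithfully and completely
reducibly on $F/Z$, preserving the nondegenerate alternating form
defined by commutation.

Dixon \cite{D68} proved that $d(T)\le\frac52\log_3b$. Also, a primitive
solvable permutation group has prime power degree, and is metacyclic if
the degree is prime. Therefore:
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|c|c|c|c|}
\hline
$b$&1&2&3&4&5&6&7&8&9&10&11&$\le15$&$\le23$\\ \hline
$d(T)\le$&0&1&2&3&2&3&2&4&5&3&2&6&7\\ \hline
\end{tabular}\;.
\end{center}

\begin{lemma}\label{two}
Let $Y\le\GL_r(2)$ be solvable and completely reducible.
\begin{itemize}
\item[(a)] If $r\le5$, then $d(Y)\le3$. If $r\le8$, then $d(Y)\le6$.
\item[(b)] Suppose that $Y\le\Symp_6(2)$ and $d(Y)=6$. Then $Y$ is
absolutely irreducible, $R=F(Y)$ is extraspecial of order $27$, and
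$Y/R$ acts faithfully on $R/Z(R)$ as $\GL_2(3)$. No nonzero vector is
fixed by $Z(R)$, and every $Y$-orbit of nonzero vectors has length at
least $27$.
\end{itemize}
\end{lemma}

\begin{proof}
Complete reducibility implies that $|F(Y)|$ is odd.
\vskip2mm\noindent
(a) Let $r\le5$. Then $|F(Y)|$ divides $3^2\cdot5\cdot7\cdot31$, so
$F(Y)$ is abelian and $Y/F(Y)\le\Aut(F(Y))$. The only possible noncyclic
Sylow subgroup of $F(Y)$ is $C_3\times C_3$, on which $Y$ induces a
subgroup of $C_2\Wr C_2$. Thus $Y/F(Y)$ is metabelian, and $d(Y)\le3$.

If $r\le8$ and $d(Y)\ge7$, then $Y$ is absolutely irreducible of
degree~8 by Lemma~\ref{known}(a). In the notation above, $f$ is odd and
divides~8. Hence $J=Z$ and $a=1$, which gives $d(Y)\le1+4$, a
contradiction.
\vskip2mm\noindent
(b) Absolute irreducibility follows from Lemma~\ref{known}(a). We have
$|\Symp_6(2)|=2^9\cdot3^4\cdot5\cdot7$, so $F(Y)=R\times C$ where
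$R\le C_3\Wr C_3$ and $C$ is cyclic of order dividing 35. If $R$ were
abelian, then $Y/F(Y)$ would permute the weight spaces of $F(Y)$ over
$\Fbar_2$ faithfully and transitively. Their number divides 6, so
$d(Y)\le4$. Hence $R$ is nonabelian, and $|R/\Phi(R)|=9$.

Now $Y/F(Y)$ has solvable length at least 4, and acts faithfully on
$R/\Phi(R)\times C$. So it induces $\GL_2(3)$ on $R/\Phi(R)$. Since
$C_3\Wr C_3$ has a characteristic maximal subgroup, $R$ is extraspecial
of order 27. A faithful $\F_2R$-module of dimension 6 is irreducible,
with endomorphism field $\F_4$. Therefore $C=1$, and $Z(R)$ fixes no
nonzero vector.

Let $S$ be the stabilizer of a nonzero vector. Then $|S\cap R|\le3$, as
$S\cap Z(R)=1$. If $S\cap R=1$, then $|Y:S|\ge27$. Otherwise $S$ fixes
one of the four subgroups of order 3 in $R/Z(R)$. These are permuted
transitively by $Y$, so $|Y:S|=|Y:RS|\,|R:S\cap R|\ge4\cdot9$.
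\end{proof}

We write $K$ for any group as in Lemma~\ref{two}(b). Note that $c(K)=8$.

Return to the primitive group $J$. If $9\le a\le23$ and $a\ne16$, then
the chief factors of $J$ in $F/Z$ have dimension at most 4. Hence
Lemmas~\ref{known}(a) and~\ref{two}(a) give:
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|c|}
\hline
$a$&1&2&3&4&5&6&7&8&16&other $a\le23$\\ \hline
$d(J)\le$&1&4&5&5&5&6&6&8&8&7\\ \hline
\end{tabular}\;.
\end{center}
If the bound is attained and $a=2$, 3 or 8, then $J/F$ is $S_3$,
$\SL_2(3)$ or $K$ respectively, acting naturally on $F/Z$.

\begin{lemma}\label{wreath}
Let $J$ be a solvable group with a normal subgroup $F$ of class~$2$.
Suppose that $J/F$ acts faithfully on $W=F/Z(F)$ as $S_3$ on $\F_2^2$,
as $\SL_2(3)$ or $\GL_2(3)$ on $\F_3^2$, or as $K$ on $\F_2^6$. Put
$s=d(J/F)$. Let $T\le S_b$ be primitive and solvable with $t=d(T)\ge1$,
and with $t\ge2$ if $J/F=\SL_2(3)$. Suppose that $X\le J\Wr T$ maps onto
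$T$, and that $d(X)=s+t+2$. Then the image $\bar X$ of $X$ in
$(J/F)\Wr T$ satisfies
\[
d(\bar X)=s+t\qquad\text{and}\qquad c(X)\ge c(\bar X)+b\,(c(W)+1).
\]
\end{lemma}

\begin{proof}
Since $F^b$ is metabelian, $d(\bar X)=s+t$. Let $X_0=X\cap J^b$. The
subgroup $X^{(t)}\le X_0$ has solvable length $s+2$. So does its
projection on some coordinate, and hence on every coordinate. In each of
the four cases $c(J/F)=\cs(s)$, so no proper subgroup of $J/F$ has
solvable length $s$. Thus $X^{(t)}$ maps onto $J/F$ in every coordinate.
Consequently the summands of $W^b=W_1\oplus\cdots\oplus W_b$ are
absolutely irreducible $X_0$-modules. As $T$ is primitive, they are
either all isomorphic or pairwise nonisomorphic.

Suppose that they are all isomorphic, and let $\rho\colon X_0\to\GL(W)$
be the representation on $W_1$. For each $g\in X$ there is
$\tilde g\in\GL(W)$, unique up to a scalar, such that
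$\rho(h^g)=\rho(h)^{\tilde g}$ for all $h\in X_0$. The elements
$\tilde g$ form an irreducible solvable group $\tilde X$. Modulo
scalars, $\tilde X^{(t)}$ agrees with $\rho(X^{(t)})=J/F$. As $s\ge2$,
it follows that $d(\tilde X)\ge s+t$. In the four cases $s+t$ is at
least $3,5,5,7$, whereas $d(\tilde X)$ is at most $2,4,4,6$. This is a
contradiction.

So the $W_i$ are pairwise nonisomorphic. The group $D=X\cap F^b$
contains $X^{(s+t)}$, and is therefore nonabelian. Its image in $W^b$ is
a nonzero sum of some of the $W_i$, and by transitivity it is $W^b$.
Hence $D'=(F')^b\le Z(F)^b$, and $c(D)\ge b\,c(W)+b$. Finally,
$X/D\cong\bar X$.
\end{proof}

\begin{lemma}\label{linear}
Let $X\le\GL_r(p)$ be solvable and irreducible.
\begin{itemize}
\item[(a)] If $r=8$ and $d(X)=7$, then $c(X)\ge14$.
\item[(b)] If $r\le15$ and $d(X)=8$, then either $r=12$ and
$c(X)\ge26$, or $r=8$. In the latter case $p$ is odd, $X^{(6)}$ is an
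absolutely irreducible $2$-group, and $X^{(7)}=\{\pm1\}$. Moreover,
$X^{(6)}$ modulo its scalars is $\F_2^6$, on which $X$ induces a group
$K$ preserving the nondegenerate commutator form.
\item[(c)] If $r\le23$ and $d(X)\ge9$, then $d(X)=9$, $r\ge16$ and
$c(X)\ge31$.
\end{itemize}
\end{lemma}

\begin{proof}
We read off the possible types from the two tables.
\vskip2mm\noindent
(a) The type is $(2,4)$ or $(8,1)$. In the first case $d(J)=4$ and
$T=S_4$, so $c(X)\ge\cs(5)+12=19$ by Lemma~\ref{wreath}. In the second
case $X=J$ and $d(X/F)\ge5$. By Lemma~\ref{two}(a), $|F:Z|=2^6$. Hence
$c(X)\ge\cs(5)+6+1=14$.
\vskip2mm\noindent
(b) The type is $(8,1)$ or $(3,4)$, so $r=8$ or 12. For type $(8,1)$ we
have $X=J$, $X/F=K$ and $f=8$. The subgroup $X^{(6)}\le F$ is
nonabelian, so it covers the chief factor $F/Z$. Its elements of odd
order are scalars of determinant 1, and are therefore trivial. The
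remaining assertions follow.

For type $(3,4)$ we have $d(J)=5$ and $T=S_4$. By Lemma~\ref{wreath},
$c(X)\ge c(\bar X)+12$, where $\bar X\le\SL_2(3)\Wr S_4$ has solvable
length~6. Let $D=\bar X\cap Q_8^4$. Then $\bar X/D\le C_3\Wr S_4$ has
solvable length 4, and is an extension of a submodule $B$ of $C_3^4$ by
$S_4$. Since $(\bar X/D)''$ is nonabelian, the normal four-group of
$S_4$ acts nontrivially on $B$. Its three nontrivial characters are
conjugate under $S_4$, so $c(B)\ge3$.

Next, $\bar X^{(3)}$ has solvable length 3, so it projects onto
$\SL_2(3)$ in each coordinate, and $D$ projects onto $Q_8$. Thus some
$3$-element of $\bar X^{(3)}$ acts nontrivially on $D/D'$, and hence on
a chief factor of $\bar X$ in $D/D'$. This factor has dimension at least
6 by Lemma~\ref{two}(a). Therefore $c(D)\ge7$, and
$c(X)\ge4+3+7+12=26$.
\vskip2mm\noindent
(c) The type is $(2,9)$ or $(8,2)$. Hence $r\ge16$ and
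$d(X)=d(J)+d(T)=9$. For type $(2,9)$ the group $T$ is primitive, since
$d(S_3\Wr S_3)=4$. Lemma~\ref{wreath} then gives $c(X)\ge\cs(7)+27=40$.

For type $(8,2)$ we apply Lemma~\ref{wreath} three times. We obtain
successive quotients of $X$ inside $K\Wr C_2$, $\GL_2(3)\Wr C_2$ and
$S_3\Wr C_2$, of solvable lengths 7, 5 and 3. The composition length
drops by at least 14, 6 and 6 in these steps. A subgroup of
$S_3\Wr C_2=D_8\ltimes C_3^2$ of solvable length 3 has a nonabelian
Sylow $2$-subgroup and order divisible by 3. Since $D_8$ is irreducible
on $C_3^2$, it is the whole group. Thus $c(X)\ge14+6+6+5=31$.
\end{proof}

\section{The cases $d=9$ and $d=10$}

\noindent
From now on $\mu$ is the sequence \eqref{mu2}, and $P$, $e$, $V$ and $r$
are as in Proposition~\ref{fitting}.

\begin{theorem}\label{nine}
The least composition length of a finite solvable group is $23$ when the
solvable length is $9$, and $24$ when it is $10$. That is, $\cs(9)=23$
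and $\cs(10)=24$.
\end{theorem}

\begin{proof}
Groups attaining these values are given in Proposition~\ref{examples}.
Since $\cs(10)>\cs(9)$, it is enough to rule out a group $G$ with
$d(G)=9$ and $c(G)\le22$. Such a group is not nilpotent, and
Proposition~\ref{fitting} yields:
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$e$&$\le4$&5&6&7&8\\ \hline
$c(G/P)\ge$&1&7&8&13&15\\ \hline
$c(P)\ge$&24&16&14&9&8\\ \hline
\end{tabular}\;.
\end{center}
So $e=6$ or 7, and equality holds in both entries of its column.

\subheading{Case $e=7$.}
Here $r=8$, and $G^V$ is a quotient of $G/P$ with solvable length 7.
Lemma~\ref{linear}(a) gives $c(G/P)\ge14$, a contradiction.

\subheading{Case $e=6$.}
Here $r=6$, and each inequality in the proof of
Proposition~\ref{fitting} is an equality. With $N=G^{(6)}$ we have
$y(N')=6\frac12$ and $y(N'')=13\frac12$. Let $P>P_1>P_2>P_3$ be
consecutive terms of the chief series. The value of $y(N')$ shows that
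$P_1/P_2$ has prime order, and that $N'\not\le P_2$. Now
$N''\le[N',N,N]$, and each commutation with $N$ adds at least $3\frac12$
to the depth. So the first adds exactly $3\frac12$. As
$\mu(6)<2\mu(5)+1$, Lemma~\ref{depth} shows that $[N',N]\not\le P_3$.
Hence $[P_1,P]\not\le P_3$.

We contradict this by the classical argument that an extraspecial group
of order greater than $p^3$ is not a central quotient $L/Z(L)$.
Commutation defines a nonzero alternating form on $V$ with values in
$P_1/P_2$. It is nondegenerate because $V$ is a chief factor. Let
$w\in P$. No hyperplane of $V$ is totally isotropic, so there are
$u,v\in P$ with $[u,w],[v,w]\in P_2$ and $[u,v]\notin P_2$. As $P/P_3$
has class at most 3, we have $[u,v,w][v,w,u][w,u,v]\in P_3$. The last
two factors lie in $[P_2,P]\le P_3$, and $P_1=\langle[u,v]\rangle P_2$.
Therefore $[P_1,w]\le P_3$ for all $w\in P$, a contradiction.
\end{proof}

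The group $\Gamma$ below is a variant of the extraspecial tower of
\cite{G89,GH92}. We use the prime 7 in the last step, rather than 3, to
make the last nontrivial derived subgroup central. This saves one
composition factor when $d=11$. The normalizer occurring in the proof is
well known, see \cite[\S4.6]{KL90}.

\begin{proposition}\label{examples}
There are solvable groups $G$ with $(d(G),c(G))$ equal to $(9,23)$,
$(10,24)$, $(11,48)$ and $(12,74)$.
\end{proposition}

\begin{proof}
The tensor product of three copies of $Q_8\le\Symp_2(7)$ is an
absolutely irreducible extraspecial group $E\le\Symp_8(7)$ of order
$2^7$ and minus type. Note that $\sqrt2\in\F_7$. If $g\in E$ and
$g^2=-1$, then $(1+g)/\sqrt2$ is symplectic, normalizes $E$, and induces
on $E/Z(E)$ the orthogonal transvection determined by $g$. These
transvections generate $\textup{O}_6^-(2)$. So the normalizer of $E$ in
$\Symp_8(7)$ is an extension of $E$ by $\textup{O}_6^-(2)$.

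The latter group contains
$\Gamma\textup{U}_3(2)\cong\GL_2(3)\ltimes3^{2+1}$, acting on $\F_4^3$.
This subgroup has $d=6$, $c=8$ and abelianization $C_2$, and its fifth
derived subgroup consists of the scalars $\F_4^\times$. Let
$\Gamma_1\le\Symp_8(7)$ be its preimage. Since these scalars fix no
nonzero vector, $\Gamma_1^{(6)}=E$ and $\Gamma_1^{(7)}=\{\pm1\}$. Form
$\Gamma=\Gamma_1\ltimes7^{8+1}$, where $7^{8+1}$ is the Heisenberg group
of the symplectic space $\F_7^8$. Then $\Gamma^{(8)}=7^{8+1}$, and
$Z=\Gamma^{(9)}$ is a central subgroup of $\Gamma$ of order 7. Thus
$d(\Gamma)=10$, $c(\Gamma)=24$ and $\Gamma/\Gamma'\cong C_2$. The groups
$\Gamma'$, $\Gamma$ and $\Gamma\Wr S_3$ give the first, second and
fourth pairs.

Let $\Delta=\Gamma\Wr C_2$. Then $\Delta'$ contains
$\Gamma'\times\Gamma'$ and all pairs $(g,g^{-1})$. As $\Gamma/\Gamma'$
is cyclic, $[\Gamma,\Gamma']=\Gamma'$. Hence
$\Delta''\ge\Gamma'\times\Gamma'$, and $\Delta^{(10)}\ge Z\times Z$. The
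quotient of $\Delta$ by its normal subgroup $\{(z,z^{-1})\mid z\in Z\}$
therefore has solvable length 11, and composition length~48.
\end{proof}

\section{The case $d=11$}

\noindent
One further lemma is needed.

\begin{lemma}\label{tensor}
Let $V_1$ and $V_2$ be irreducible $\F_pG$-modules of dimension $8$, on
each of which the solvable group $G$ induces a group of solvable
length~$8$. Then $G^{(6)}$ centralizes every composition factor of
$V_1\otimes V_2$ of dimension less than $27$.
\end{lemma}

\begin{proof}
Put $M=G^{(6)}$, and let $M_i$ consist of the elements of $M$ that act
as scalars on $V_i$. By Lemma~\ref{linear}(b), $M/M_i$ is a chief factor
of order $2^6$ on which $G$ induces a group $K$. If $M_1\ne M_2$, then
$M=M_1M_2$. So $M_1$ is absolutely irreducible on $V_2$, as is $M_2$ on
$V_1$. Then $V_1\otimes V_2$ is irreducible of dimension 64, and there
is nothing to prove.

Let $M_1=M_2$. The commutator forms on $M/M_1$ coming from $V_1$ and
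$V_2$ are both $G$-invariant. They coincide, because $M/M_1$ is
absolutely irreducible over $\F_2$. Thus $M$ acts on $V_1\otimes V_2$ as
an abelian $2$-group, and $M_1$ acts by a scalar character $\chi$.
Extend the field to $\Fbar_p$. The linear characters of $M$ extending
$\chi$ form an affine space $\Omega$ of size 64 over the dual of
$M/M_1$. Twisting $V_1$ by a character of $M/M_1$ amounts to conjugating
by an element of $M$, so it does not change the isomorphism type. Hence
each member of $\Omega$ occurs in $V_1\otimes V_2$, and occurs exactly
once. By Clifford's theorem, the dimensions of the composition factors
over $\Fbar_p$ are the lengths of the $G$-orbits on $\Omega$.

The group induced on $\Omega$ is affine, with linear part $K$. (The form
identifies $M/M_1$ with its dual.) If it contains a nontrivial
translation, then it contains all translations and is transitive.
Otherwise it is isomorphic to $K$. In that case $Z(F(K))$ has a unique
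fixed point, which we may take as origin. By Lemma~\ref{two}(b), the
other orbits have length at least 27. So a composition factor of
dimension less than 27 splits over $\Fbar_p$ into modules of
dimension~1, and $G'$ centralizes it.
\end{proof}

\begin{theorem}\label{eleven}
The least composition length of a finite solvable group with solvable
length $11$ is $48$. That is, $\cs(11)=48$.
\end{theorem}

\begin{proof}
In view of Proposition~\ref{examples}, suppose for a contradiction that
$d(G)=11$ and $c(G)=\cs(11)\le47$. Then $G$ is not nilpotent. It has a
unique minimal normal subgroup by \cite[Lemma~1(a)]{G05}, so $P$ is a
$p$-group. We apply Proposition~\ref{fitting}, Lemma~\ref{linear}(c) and
Theorem~\ref{nine}.

If $e\le6$, then $c(P)\ge56$. If $e=7$, then $c(G)\ge13+36$. If $e=10$,
then $r\ge24$ and $c(G)\ge24+24$. If $e=9$, then $c(P)\ge r+1$, and so
$c(G)\ge23+25$ when $r\ge24$, while $c(G)\ge31+17$ when $r\le23$.
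Therefore $e=8$, and $c(P)\le47-15=32$. Since $d(P)\ge3$, the class of
$P$ is at least 4. Hence a chief series of $G$ through $P$ has at least
four factors in~$P$.

Put $M=G^{(6)}$ and $A=G^{(7)}$. Call a chief factor of $G$ in $P$
\emph{large} if $A$ does not centralize it. A large factor has dimension
at least 8, and $G$ induces on it a group of solvable length 8. Chief
factors of dimension at most 7 are centralized by $M$.

\subheading{Step 1: a factorization of $G$.}
The abelian normal subgroup $AP/P$ of $G/P$ is a nontrivial $p'$-group.
So $A=B\ltimes(A\cap P)$, where $B\ne1$ is an abelian $p'$-group. Put
$U=[A\cap P,B]$ and $H=N_G(B)$. The subgroup $UB=\textup{O}^p(A)$ is
normal in $G$, and so is its Sylow $p$-subgroup $U$. By the Frattini
argument, $G=UH$. We have $H\ne G$ because $B\not\le F(G)$, and the
minimality of $c(G)$ gives $H^{(10)}=1$. Moreover,
$H^{(7)}\le N_A(B)=B\times C_{A\cap P}(B)$. Thus
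\begin{equation}\label{H}
H^{(8)}\le P'\qquad\text{and}\qquad H^{(10)}=1.
\end{equation}

Let $L_i=\gamma_i(U)/\gamma_{i+1}(U)$. Commutation gives surjective
$G$-homomorphisms $L_i\otimes L_1\to L_{i+1}$. By coprime action
$U=[U,B]$, so $B$ has no nontrivial fixed point on $L_1$. Hence all
chief factors in $L_1$ are large.

\subheading{Step 2: the factors in $L_1$ and $L_2$.}
In this step and the next, assume that $L_3\ne0$. We claim that
\begin{itemize}
\item[$(*)$] $p$ is odd, $M$ acts on each chief factor in $L_1$ as a
$2$-group with absolutely irreducible constituents of dimension 8, and
$M$ centralizes each chief factor in $L_2$.
\end{itemize}
If $B$ centralizes $L_2$, then $L_3=[L_3,B]$. So there is a large factor
$W$ in $L_2$ or in $L_3$, and $P$ has at least two large factors. If one
of its large factors had dimension 12, then Lemma~\ref{linear}(b) would
give $c(G)\ge26+(12+8+1+1)=48$. By the same lemma, every large factor
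therefore has dimension 8, or dimension at least 16.

Suppose that all chief factors in $L_1$ have dimension 8. A chief factor
in $L_2$ has dimension at most 24, and is a composition factor of the
tensor product of two chief factors in $L_1$. So $(*)$ follows from
Lemmas~\ref{linear}(b) and~\ref{tensor}.

Suppose instead that $L_1$ has a chief factor $V_1$ of dimension at
least 16. As $P$ has at least four factors and $c(P)\le32$, we see that
$\dim W=8$, and that all factors other than $V_1$ and $W$ have dimension
at most 7. In particular $L_1=V_1$. There are chief factors $S_2$ in
$L_2$ and $S_3$ in $L_3$ with a nonzero $G$-homomorphism
$S_2\otimes V_1\to S_3$. They are not both centralized by $M$, because
$V_1=[V_1,M]$. So one of them is $W$, and $M$ centralizes the other.
Hence there is a nonzero $M$-homomorphism from $V_1$ to $W$ or to its
dual. By Clifford's theorem, $V_1$ is a direct sum of copies of this
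absolutely irreducible $M$-module. In particular, $A$ acts on $V_1$ by
the scalars $\pm1$, and so it centralizes $L_2$. Thus $W$ does not lie
in $L_2$, and $(*)$ holds again.

\subheading{Step 3: $U$ has class at most $2$.}
Let $E$ be a Sylow $2$-subgroup of $M$, and consider the graded Lie
algebra $\bigoplus_i\bar L_i$ over $\F_p$, where $\bar L_i=L_i/pL_i$. By
$(*)$ and coprime action, $E$ centralizes $\bar L_2$, and $\bar L_1$ is
a direct sum of absolutely irreducible $E$-modules of dimension 8. Let
$Y_1,Y_2,Y_3$ be summands, not necessarily distinct. By Schur's lemma,
the bracket $Y_i\times Y_j\to\bar L_2$ is either zero, or a
nondegenerate bilinear form times a fixed element of $\bar L_2$.

Suppose that $[Y_1,Y_2]\ne0$, and let $w\in Y_3$. For $i=1,2$, the
elements of $Y_i$ that commute with $w$ form a subspace of dimension at
least~7. As $7+7>8$, there are $u\in Y_1$ and $v\in Y_2$, both commuting
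with $w$, such that $[u,v]\ne0$. The Jacobi identity gives
$[[u,v],w]=0$. Since $[u,v]$ spans $[Y_1,Y_2]$, we conclude that
$[[Y_1,Y_2],Y_3]=0$. Thus $\bar L_3=0$, contrary to the assumption that
$L_3\ne0$. This proves that $\gamma_3(U)=1$.

\subheading{Step 4: conclusion.}
Suppose that $H^{(8)}$ acts nontrivially on $L_1$. If $L_1$ had at most
two chief factors, then $P$ would induce an abelian group on it,
contrary to \eqref{H}. So $c(U)\ge24$. Also, the $p$-group $H^{(8)}$
does not lie in $U$, and hence does not lie in $UB$. Thus $d(G/UB)\ge9$,
and Theorem~\ref{nine} gives
\[
c(G)=c(G/UB)+c(B)+c(U)\ge23+1+24=48,
\]
a contradiction.

Therefore $H^{(8)}$ centralizes $L_1$, and so also the abelian group
$L_2=U'$. From $G=UH$ we obtain in turn
\[
G^{(8)}\le UH^{(8)},\qquad G^{(9)}\le U'H^{(9)},\qquad
G^{(10)}\le H^{(10)}=1.
\]
This contradicts $d(G)=11$.
\end{proof}

We have not determined $\cs(12)$, nor the constants $\kappa_j$ of
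Theorem~\ref{growth}.

\end{document}
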